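\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pt}{\tilde{\mathbb{P}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{The limiting convergence rate of Albert and Chib's algorithm\\ when $n$ and $p$ grow proportionally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convergence complexity analysis asks what happens to the convergence rate of a Monte Carlo Markov chain as the sample size,~$n$, and the number of covariates,~$p$, increase. For non-Gaussian posteriors with $n$ and $p$ both large, the known answers are bounds. We determine the limit of the rate itself for Albert and Chib's data augmentation algorithm for Bayesian probit regression. If the covariates are Gaussian and $p/n \to \alpha \in (0,\infty)$, the rate converges in probability to a constant $\rho_\infty<1$. This constant is given by a variational formula for a mean-field recursion that involves neither $n$ nor $p$. The result holds for every $\alpha$ under a spherical normal prior, and for every $\alpha$ below the Cand\`es--Sur threshold under a flat prior. The model may be misspecified. The proof reduces the rate to the mean Jacobian of a random mapping over a fixed number of steps, and analyzes this Jacobian using strong asymptotic freeness and a cavity argument that holds uniformly over small sets of observations. When $p/n\to0$, the limit is obtained in closed form.
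\end{abstract}

\section{Introduction}

Whether a Markov chain Monte Carlo (MCMC) algorithm is of any use for a large data set depends on how its convergence scales with the sample size,~$n$, and the number of covariates,~$p$. Consider a chain with transition function~$K$ and stationary distribution~$\Pi$. Its convergence rate,~$\rho_*$, is the infimum of those $\rho\in[0,1]$ for which there is a finite function $C(\cdot)$ with
\[
\|K^m(x,\cdot)-\Pi\|_{\mathrm{TV}}\le C(x)\rho^m \quad\text{for all $x$ and $m\ge1$.}
\]
Convergence complexity analysis (Rajaratnam and Sparks, 2015) is the study of $\rho_*$ along a sequence of growing data sets.

The main test case for this program has been the algorithm of Albert and Chib (1993) (A\&C) for Bayesian probit regression. Roy and Hobert (2007) and Chakraborty and Khare (2017) proved that $\rho_*<1$ for each data set, and Johndrow et al.\ (2019) showed that severely imbalanced data make the chain slow. Qin and Hobert (2019) kept $\rho_*$ away from~1 when only one of $n$ and $p$ grows. Qin and Hobert (2022) reached certain joint regimes by writing the chain as an iterated random mapping and bounding the expected norm of its derivative. They asked whether stronger asymptotic results are possible.

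The best bounds now available under normal priors are those of Lee and Zhang (2024) and Ascolani and Zanella (2026). They allow $p$ to be proportional to~$n$. However, they are worst-case over the responses, and they become vacuous as the prior flattens. For the flat prior, Chak, Rico and Zanella (2026) showed that the posterior is well conditioned when $p/n$ is sufficiently small. None of these results says whether $\rho_*$ has a limit, or what the limit is.

This article answers both questions for Gaussian covariates. Informally, the results are as follows.
$(1)$~If $p/n\to\alpha\in(0,\infty)$, then $\rho_*$ converges in probability to a constant $\rho_\infty<1$, the growth rate of the linearization of an explicit mean-field recursion (Theorem~\ref{thm:main}). Under a flat prior this holds all the way up to the threshold of Cand\`es and Sur (2020), beyond which the data are separable and there is no posterior.
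$(2)$~If $p/n\to0$ and the model is correct, the limit is the largest eigenvalue of the fraction of missing information (Proposition~\ref{pro:small}).
We know of no earlier determination of the limiting spectral gap of a sampler for a non-Gaussian posterior in the proportional regime.

Mean-field limits of high dimensional algorithms are well understood over a fixed number of iterations; see, e.g., Celentano, Cheng and Montanari (2021) and, for Langevin samplers, Fan et al.\ (2025). Such limits describe averages over coordinates, and this is not enough to determine $\rho_*$. The rate is a supremum over all functions of the state. It could be set by one exceptional direction, or by a handful of unusual observations, and averages detect neither.

Our proof has three parts. First, we show that $\rho_*^t$ is comparable, uniformly in the dimension, to the norm of the \emph{mean} Jacobian of $t$ steps of the random mapping. This builds on a monotonicity theorem of Klartag and Putterman (2023), and on the observation of Klartag (2009) that the first eigenfunction of a log-concave diffusion has a nonzero mean gradient. Second, we find the limiting norm of an average of finitely many simulated Jacobians. Here we combine the conditioning method of Bolthausen (2014), in the form used by Rangan, Schniter and Fletcher (2019), with strong asymptotic freeness (Haagerup and Thorbj{\o}rnsen, 2005; Fan, Sun and Wang, 2021). Third, we compare the simulated average with the true mean. They need not be close in norm, because some observations are atypical in every simulation. We show that such observations cannot change the exponential rate. The argument uses cavity fields in the sense of Thouless, Anderson and Palmer (1977), together with a positivity theorem of Kaluza (1928).

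Section~\ref{sec:map} describes the chain and relates its rate to the mean Jacobian. Section~\ref{sec:cca} contains the convergence complexity analysis. Proofs of the supporting results are in the Appendix.

\section{The Random Mapping and Its Mean Jacobian}\label{sec:map}

\subsection{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for operator and $L^2$ norms. The standard normal density and distribution function are $\phi$ and $\Phi$. Let $X\ne0$ be an $n\times p$ design matrix with rows $x_i^T$, let $y_i\in\{0,1\}$ be the responses, and put $\sigma_i=2y_i-1$. The posterior density of $\beta\in\R^p$ is proportional to
\[
\exp(-\beta^TQ\beta/2)\prod_{i=1}^n\Phi(\sigma_ix_i^T\beta),
\]
where $Q$ is positive definite or zero. In this section the data are fixed and the posterior is assumed proper. Define
\[
\Sigma=X^TX+Q,\quad W=X\Sigma^{-1/2},\quad A=WW^T,\quad \theta=\Sigma^{1/2}\beta,\quad h=X\beta=W\theta .
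\]
Then $\|W\|\le1$. Let $\Pi$ be the posterior law of $\theta$, and let $H(\theta)$ be the Hessian of its negative log-density.

Put $T(\mu,\xi)=\mu-\Phi^{-1}(\Phi(\mu)\Phi(-\xi))$. If $\xi\sim \mathrm N(0,1)$, then $T(\mu,\xi)$ has the $\mathrm N(\mu,1)$ law truncated to $(0,\infty)$. In terms of the decreasing function $\zeta=\phi/\Phi$,
\[
\partial_\mu T=1-\frac{\zeta(\mu)}{\zeta(\mu-T)}\in(0,1),\qquad \partial_\xi T=\frac{\zeta(-\xi)}{\zeta(\mu-T)}\in(0,1).
\]
Hence $0<T\le\mu_++|\xi|+1$. For each $\mu$, $\partial_\mu T$ takes every value in $(0,1)$ as $\xi$ varies. For each $\xi$, it tends to~1 as $\mu\to\infty$.

The A\&C chain is the recursion
\begin{equation}\label{eq:chain}
z_{s,i}=\sigma_iT(\sigma_ih_{s,i},\xi_{s,i})\quad(1\le i\le n),\qquad \theta_{s+1}=W^Tz_s+N_s,
\end{equation}
where $h_s=W\theta_s$, and the $\xi_s$ and $N_s$ are independent standard normal vectors. This is the random mapping of Qin and Hobert (2022), written with Gaussian noise. Let $K$ be its Markov operator. Let $D_s$ be the diagonal matrix with entries $D_s(i)=\partial_\mu T(\sigma_ih_{s,i},\xi_{s,i})$, and define
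\[
P_t=D_tAD_{t-1}\cdots AD_1,\qquad J_t=W^TP_tW=\frac{\partial\theta_{t+1}}{\partial\theta_1}.
\]
Unless stated otherwise $\theta_1\sim\Pi$. The symbol $\E$ denotes expectation over the chain, given the data.

Let $\chi=\max_{|\theta|=1}|(\sigma\circ W\theta)_+|$, where $\circ$ is the coordinatewise product. Then $\chi<1$. Indeed, $\|W\|<1$ if $Q\neq0$, while if $Q=0$, then $\chi=1$ would make the data separable and the posterior improper. The bound on $T$ gives
\begin{equation}\label{eq:drift}
|\theta_{s+1}|\le\chi|\theta_s|+|\xi_s|+|N_s|+\sqrt n .
\end{equation}

\subsection{The rate as a finite-time quantity}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $K$ is compact and non-negative definite on $L^2(\Pi)$, and $\rho_*\in(0,1)$ is its largest eigenvalue on the functions with mean zero.
\item[(b)] There is a measure $\nu$ on $[0,\rho_*]$, whose values are non-negative definite matrices, such that $\E P_t=\int x^{t-1}\nu(\mathrm dx)$ for $t\ge1$. In particular, $\|\E J_t\|\le\|\E P_t\|\le\rho_*^{t-1}$.
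\item[(c)] For $t\ge0$, $\E J_t=\E[(K^t\theta)(\theta-K\theta)^T]$, where $J_0=I$. In particular, $\|\E J_t\|\le\rho_*^t$ and $\|\Cov_\Pi(\theta)\|\le1/(1-\rho_*)$. Also, $H(\theta)=I-\E[J_1\mid\theta_1=\theta]$.
\end{enumerate}
\end{lemma}

Qin and Hobert (2022) bound $\rho_*$ by the largest possible value of $\E[\|J_1\|\mid\theta_1]$. Their method becomes exact if one takes several steps and moves the expectation inside the norm.

\begin{proposition}\label{pro:linear}
Suppose that $H\succcurlyeq\kappa I$ on a ball $\cB$, and that $\|1_{\cB^c}K1_{\cB^c}\|\le\rho_*/4$. Then, with $c=1/12800$,
\[
1-\rho_*\ge c\kappa^2\rho_*^4,\qquad\text{and}\qquad \|\E J_t\|\ge c\kappa^2\rho_*^{t+4}\quad\text{for all }t\ge1.
\]
Such a ball exists with $\kappa>0$ for every data set, so that $\rho_*=\lim_t\|\E J_t\|^{1/t}$.
\end{proposition}

Both results are proved in Section~\ref{app:A} of the Appendix.

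\section{Convergence Complexity Analysis}\label{sec:cca}

\subsection{Assumptions}

We now consider a sequence of random data sets with $n\to\infty$. Probabilities that include the randomness of the data are denoted by $\Pt$, and ``w.h.p.'' means with $\Pt$-probability tending to one.
\begin{enumerate}
\item[$(A1)$] The pairs $(x_i,y_i)$ are independent, $x_i\sim\mathrm N(0,I_p)$, and $y_i\mid x_i\sim\mathrm{Bernoulli}(G(x_i^T\beta_*))$. Here $G:\R\to(0,1)$ is a fixed continuous function, and $|\beta_*|=\gamma\ge0$ is fixed.
\item[$(A2)$] $p/n\to\alpha\in(0,\infty)$, and $Q=qnI_p$ for a fixed $q\ge0$.
\item[$(A3)$] If $q=0$, then $\alpha<\alpha_*:=\min_{u\in\R}\tilde\E(Z+uV)_-^2$. Here $V=\sigma_1x_1^T\beta_*/\gamma$, and $Z\sim\mathrm N(0,1)$ is independent of~$V$. (If $\gamma=0$, any unit vector replaces $\beta_*/\gamma$.)
\end{enumerate}
The number $\alpha_*\le1/2$ is the threshold for the existence of the maximum likelihood estimate; see Cand\`es and Sur (2020) for the logistic link and Tang and Ye (2020) for other links. When $q=0$, the chain is equivariant under linear maps of the covariates, so their covariance matrix may be any positive definite matrix.

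\subsection{A mean-field recursion and the main result}

The limit is described using two probability spaces. The space $\Omega$ represents a typical observation, and $\Omega'$ a typical eigenvalue of $XX^T/n$. On $\Omega'$ there is a variable $\lambda$ whose law is the limiting (Marchenko--Pastur) spectral distribution of $XX^T/n$. Put $\Lambda=\lambda/(\lambda+q)$, with $0/0=0$.

The spaces are linked by a linear isometry $\sU$, from variables on $\Omega'$ to variables on $\Omega$, which is built one variable at a time. Suppose that $\sU b_j=a_j$ has been defined for $j\le k$. Given a new $b$, write $b=\sum_jc_jb_j+b^\perp$, with $b^\perp$ orthogonal to the $b_j$, and set
\begin{equation}\label{eq:rule}
\sU b=\sum_jc_ja_j+\|b^\perp\|Z .
\end{equation}
Here $Z$ is a new standard normal variable on $\Omega$, independent of all earlier ones. The inverse $\sU^{-1}$ is extended by the same rule, with the two spaces exchanged.

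Borrowing a term from Yang (2020), a \emph{program} is a finite sequence of steps, each of one of three kinds:
\begin{itemize}
\item introduce a new standard normal variable on either space;
\item apply $\sU$ or $\sU^{-1}$ to an existing variable;
\item apply to existing variables on one space a function that has at most linear growth and is continuous almost everywhere under their joint law.
\end{itemize}

The following program is the mean-field version of \eqref{eq:chain}. Put $h_*=\sU(\sqrt{\lambda/\alpha}\,Z')$, with $Z'$ a new standard normal variable. Let $\sigma$ be $1$ with conditional probability $G(\gamma h_*)$, and $-1$ otherwise. Starting from $h_1=0$, and using new standard normal variables $\xi_s$ and $N_s$, set
\begin{equation}\label{eq:mf}
\begin{gathered}
z_s=\sigma T(\sigma h_s,\xi_s),\qquad \mathsf D_s=\partial_\mu T(\sigma h_s,\xi_s),\\
h_{s+1}=\sU\big(\Lambda\,\sU^{-1}z_s+\sqrt\Lambda\,N_s\big).
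\end{gathered}
\end{equation}
Run $M$ copies of \eqref{eq:mf} for $B+t$ steps, with the same $\sigma$ and $\sU$ but independent noise. With $\mathsf A=\sU\Lambda\sU^{-1}$, define
\[
\mathsf P=\frac1M\sum_{l=1}^M\mathsf D^{(l)}_{B+t}\,\mathsf A\cdots\mathsf A\,\mathsf D^{(l)}_{B+1},\qquad r_t(B,M)=\sup_x\frac{\|\mathsf Px\|}{\|x\|}.
\]
The supremum is over all nonzero variables $x$ on $\Omega$ that can be produced by continuing the program. Each ratio is given by finite dimensional integrals that depend only on $(\alpha,q,\gamma,G)$. Finally, put
\begin{equation}\label{eq:rho}
r_t=\limsup_{B,M\to\infty}r_t(B,M),\qquad \rho_\infty=\limsup_{t\to\infty}r_t^{1/t}.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $(A1)$--$(A3)$ hold. Then the posterior is proper w.h.p., $\rho_\infty<1$, and $\rho_*\to\rho_\infty$ in probability.
\end{theorem}

The proof rests on three results, all under $(A1)$--$(A3)$. The first says that the constants in Proposition~\ref{pro:linear} do not deteriorate with the dimension.

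\begin{lemma}\label{lem:uniform}
There are constants $c,C>0$ such that, w.h.p., the posterior is proper, $\rho_*\le1-c$, and
\[
\rho_*^{t+4}\le C\|\E J_t\|+4e^{-\sqrt n}\quad\text{for all }t\ge1.
\]
\end{lemma}

Next, run $M$ independent copies of \eqref{eq:chain} on the same data, each from $\theta_1=0$, and put
\[
\hat P_t^{B,M}=\frac1M\sum_{l=1}^MD^{(l)}_{B+t}A\cdots AD^{(l)}_{B+1}.
\]

\begin{proposition}\label{pro:norm}
For fixed $t$, $B$ and $M$, $\|\hat P_t^{B,M}\|\to r_t(B,M)$ in probability.
\end{proposition}

The third result compares $\hat P_t^{B,M}$ with $\E P_t$, in both directions, up to a polynomial factor in~$t$.

\begin{proposition}\label{pro:compare}
Let $a\ge1$ and $\varrho\in(0,1]$. There is a constant $C_*$, depending only on $a$ and $\varrho$, with the following property. For every $t$ and $\eps>0$, and all sufficiently large $B$ and $M$:
\begin{enumerate}
\item[(i)] W.h.p., $\rho_*\le\varrho$ implies $\|\hat P_t^{B,M}\|\le C_*t^6\varrho^t+\eps$.
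\item[(ii)] If $r_k(B',M)<a\varrho^k$ for all $k\le t$ and $B\le B'\le B+t$, then w.h.p.\ $\|\E P_t\|\le C_*t^6\varrho^t+\eps$.
\end{enumerate}
\end{proposition}

These results are proved in Sections~\ref{app:B}, \ref{app:C} and~\ref{app:D} of the Appendix, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varrho\in(0,1]$, and suppose that $\Pt(\rho_*\le\varrho)$ does not tend to zero. By Propositions~\ref{pro:norm} and~\ref{pro:compare}(i), $r_t\le C_*t^6\varrho^t$ for every $t$, so $\rho_\infty\le\varrho$. Thus $\Pt(\rho_*\le\varrho)\to0$ for every $\varrho<\rho_\infty$. Taking $\varrho=1-c$, with $c$ as in Lemma~\ref{lem:uniform}, also shows that $\rho_\infty<1$.

Now let $\varrho\in(\rho_\infty,1)$, and choose $a\ge 1$ such that $r_k<a\varrho^k$ for all $k$. For each $t$, the hypothesis of Proposition~\ref{pro:compare}(ii) holds when $B$ and $M$ are large. Take $\eps=\varrho^t$. By Lemmas~\ref{lem:basic}(b) and~\ref{lem:uniform}, w.h.p.,
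\[
\rho_*^{t+4}\le C(C_*t^6+1)\varrho^t+4e^{-\sqrt n}.
\]
Neither $C$ nor $C_*$ depends on $t$. Choosing $t$ large shows that $\Pt(\rho_*>\varrho')\to0$ for every $\varrho'>\varrho$.
\end{proof}

\subsection{Letting $p/n$ vanish}

For fixed $p$, Sahu and Roberts (1999) approximated the rate of a Gibbs sampler by that of the corresponding EM algorithm. For the A\&C chain, this approximation is asymptotically exact whenever $p=o(n)$. Let $\iota=\phi^2/[\Phi(1-\Phi)]$ be the probit information function.

\begin{proposition}\label{pro:small}
Suppose that $(A1)$ holds with $G=\Phi$, that $Q=0$, and that $2\le p=o(n)$. Then, with $Z\sim\mathrm N(0,1)$,
\[
\rho_*\to1-\min\big\{\tilde\E\,\iota(\gamma Z),\ \tilde\E\,Z^2\iota(\gamma Z)\big\}\quad\text{in probability.}
\]
In particular, the limit is $1-2/\pi$ when $\gamma=0$.
\end{proposition}

The proof is in Section~\ref{app:B}. For $\alpha>0$ we have no closed form for \eqref{eq:rho}. Our arguments also give no speed of convergence in Theorem~\ref{thm:main}, and they make essential use of the Gaussian design. Whether the limit is the same for other designs is an open question.

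\vspace{1cm}
\noindent{\LARGE\bf Appendix}
\appendix

\section{Proofs for Section~\ref{sec:map}}\label{app:A}

\subsection{Lemma~\ref{lem:basic}}

\begin{proof}
(a) We have $K=LL^*$, where $L^*f=\E[f(\theta)\mid z]$ under the joint posterior. On the orthant $\{\sigma\circ z>0\}$, the density $\pi(z)$ is proportional to $e^{-z^T(I-A)z/2}$, and $\pi(z\mid\theta)$ is proportional to $e^{-|z-h|^2/2}$. Hence $\int\pi(z\mid\theta)^2/\pi(z)\,\mathrm dz$ is locally bounded in $\theta$, and $L^*1_\cB$ is Hilbert--Schmidt for every ball $\cB$.

Schur's test with the function $e^{|\theta|}$, together with \eqref{eq:drift}, shows that for the centered ball of radius~$b$,
\begin{equation}\label{eq:schur}
\|L^*1_{\cB^c}\|^2=\|1_{\cB^c}K1_{\cB^c}\|\le\exp\{-(1-\chi)b+2\sqrt n+\sqrt p+1\}.
\end{equation}
So $K$ is compact. Its density is positive, so its largest eigenvalue $\rho$ on mean-zero functions is less than~1. Each $K(\theta,\cdot)$ has a density in $L^2(\Pi)$, which gives $\rho_*\le\rho$. The reverse inequality holds by reversibility (Roberts and Rosenthal, 1997). Since $\E J_1\ne0$, part (c) shows that $\rho>0$.

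(b) Let $K_z=L^*L$ be the operator of the $z$-chain. The laws $\pi(z\mid\theta)$ form an exponential family with natural parameter $h$. Differentiating in $h$ gives $\E[P_t\mid\theta_1]=\Cov(K_z^{t-1}z,z\mid\theta_1)$. Therefore $\E P_t=\E[(K_z^{t-1}z)(z-K_zz)^T]$. Now apply the spectral theorem, and note that $\E P_1\preccurlyeq I$.

(c) Since $\theta=W^Tz+N$, the gradient of the negative log-density of $\Pi$ is $\theta-\E[W^Tz\mid\theta]=\theta-K\theta$. Differentiating gives the formula for $H$. Also $\E[J_t\mid\theta_1]=\nabla K^t\theta$, and an integration by parts gives the formula for $\E J_t$. The two bounds follow from the spectral theorem and $J_0=I$.
\end{proof}

\subsection{Proposition~\ref{pro:linear}}

\begin{proof}
Write $\rho=\rho_*$ and $w=W^Tz$. The law of $w$ is log-concave, and $\theta=w+N$. Let $Kf=\rho f$, where $f$ has mean zero and $\|f\|=1$. Put $u(w)=\E[f(\theta)\mid w]$, so that $\|u\|^2=\rho$ and $\E[u\mid\theta]=\rho f$. Then $f$ is smooth, and $b:=\|\nabla f\|^2$ is finite because $|\nabla\E[u\mid\theta]|^2\le\Var(u\mid\theta)$. We have $\nabla u=\E[\nabla f\mid w]$. The Hermite expansion of $f(w+\cdot)$ gives
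\[
\|\nabla u\|^2\le\E\Var(f\mid w)=1-\rho\le b.
\]

\emph{Step 1: the gradient of $f$ sees the curvature.} Since $\|J_1\|\le1$, the function $\varphi=|\nabla f|$ satisfies $\rho\varphi\le K\varphi$. Hence
\[
\sqrt\rho\,\|\varphi\|\le\|L^*\varphi\|\le\|\varphi1_\cB\|+\tfrac12\sqrt\rho\,\|\varphi\|.
\]
It follows that $\bar\kappa:=\E\langle\nabla f,H\nabla f\rangle/b$ lies in $[\kappa\rho/4,1]$.

\emph{Step 2: the heat flow.} The component of $\theta$ in $\ker W$ is redrawn independently at each step, and $f$ does not depend on it. We may thus assume that $w$ has a density. Let $Y_\tau$ be $w$ plus an independent Brownian motion at time $\tau$, so that $Y_1=\theta$. Let $V_\tau$ be the negative log-density of $Y_\tau$, and let $H_\tau=\nabla^2V_\tau(Y_\tau)$. Then $0\preccurlyeq H_\tau\preccurlyeq I/\tau$. Put
\[
u_\tau(Y_\tau)=\E[u\mid Y_\tau],\quad g_\tau=\nabla u_\tau(Y_\tau),\quad \mathcal N(\tau)=\|u_\tau\|^2,\quad R(\tau)=\|g_\tau\|^2/\mathcal N(\tau).
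\]
Klartag and Putterman (2023, Section 2) show that $R$ is non-increasing on $[0,1]$, that $(\log\mathcal N)'=-R$, and that
\begin{equation}\label{eq:kp}
R(0)-R(1)\ge\int_0^1\frac{\E\langle g_\tau,H_\tau g_\tau\rangle}{\mathcal N(\tau)}\,\mathrm d\tau .
\end{equation}
Inequality \eqref{eq:kp} is the integrated form of the formula for $R'$ in the proof of their monotonicity theorem. It passes from smooth compactly supported $u$ to $u\in H^1$ by density and Fatou's lemma. Here $R(1)=b$ and $R(0)=\|\nabla u\|^2/\rho\le1/\rho$.

Write $R(0)=(1+\delta)b$. We claim that
\begin{equation}\label{eq:delta}
\delta\ge\rho\bar\kappa^2/800 .
\end{equation}
We may assume that $\delta\le\bar\kappa/100$. Let $\tau=1-s$, with $0<s\le\bar\kappa\rho/100$. Then
\[
\mathcal N(\tau)\le e^{\bar\kappa/100}\mathcal N(1),\qquad \|g_\tau\|^2\le(1+0.021\bar\kappa)\|g_1\|^2 .
\]
Given $Y_1$, the law of $Y_\tau$ is $(1/s)$-strongly log-concave. Integration by parts under this law gives
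\[
\E[g_\tau\mid Y_1]=g_1+\Cov(u_\tau,\nabla V_\tau\mid Y_1).
\]
By the Brascamp--Lieb inequality, the last term has $L^2$ norm at most $(s/\tau)\|g_\tau\|$. Therefore
\[
\|g_\tau-g_1\|^2\le\|g_\tau\|^2-\|g_1\|^2+2(s/\tau)\|g_\tau\|\|g_1\|\le\bar\kappa\|g_1\|^2/8 .
\]
Moreover, $H_1=\E[H_\tau\mid Y_1]-\Cov(\nabla V_\tau\mid Y_1)\preccurlyeq\E[H_\tau\mid Y_1]$, and $H_\tau\preccurlyeq2I$. So
\[
(\E\langle g_\tau,H_\tau g_\tau\rangle)^{1/2}\ge\sqrt{\bar\kappa}\,\|g_1\|-\sqrt2\,\|g_\tau-g_1\|\ge\tfrac12\sqrt{\bar\kappa}\,\|g_1\|.
\]
The integrand in \eqref{eq:kp} is thus at least $\bar\kappa b/8$ on an interval of length $\bar\kappa\rho/100$. This proves \eqref{eq:delta}.

\emph{Step 3: the mean gradient.} Apply the spectral gap of $K$ to each coordinate of $\nabla f$:
\[
\rho(1+\delta)b=\|\E[\nabla f\mid w]\|^2\le\rho b+(1-\rho)|\E\nabla f|^2 .
\]
Since $|\E\nabla f|^2\le b$, we get $1-\rho\ge\rho\delta$. Since $b\ge1-\rho$, we also get $|\E\nabla f|^2\ge\rho\delta$.

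Integration by parts gives $\E\nabla f=\E[f(\theta-K\theta)]=(1-\rho)\E[f\theta]$. By Lemma~\ref{lem:basic}(c) and the spectral theorem,
\[
\|\E J_t\|\ge(1-\rho)\rho^t|\E[f\theta]|^2\ge\delta\rho^{t+1}.
\]
Both inequalities now follow from \eqref{eq:delta} and Step~1. The last assertion follows from \eqref{eq:schur}, because $H$ is continuous and positive definite.
\end{proof}

\section{Results Concerning Typical Data Sets}\label{app:B}

From now on, $c$ and $C$ are positive constants that do not depend on $n$ and may change from line to line. For $S\subset\{1,\dots,n\}$, $X_S$ consists of the rows of $X$ in $S$. We regard $D=(D_1,\dots,D_t)$ as a point of $[0,1]^{nt}$ with the Euclidean norm.

\begin{lemma}\label{lem:reg}
There is a $c_0>0$ such that, w.h.p.,
\begin{equation}\label{eq:reg}
\chi\le1-c_0,\qquad c_0nI\preccurlyeq X_{S^c}^TX_{S^c}+Q\preccurlyeq c_0^{-1}nI\quad\text{whenever }|S|\le c_0n .
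\end{equation}
For data satisfying \eqref{eq:reg} and large $n$, the following hold.
\begin{enumerate}
\item[(a)] For each $R$ there is a $c>0$ such that $\|W^TD_1W\|\le1-c$ whenever $|h_1|,|\xi_1|\le R\sqrt n$, and $H(\theta)\succcurlyeq cI$ whenever $|\theta|\le R\sqrt n$.
\item[(b)] If $R$ is a large constant and $\cB=\{|\theta|\le R\sqrt n\}$, then $\Pi(\cB^c)\le e^{-n}$ and $\|1_{\cB^c}K1_{\cB^c}\|\le e^{-\sqrt n}$.
\item[(c)] For each $R$ and $\eta>0$, on the set $|h_1|,|\xi_1|\le R\sqrt n$, $D_1$ is within $\eta\sqrt n$ of a $C$-Lipschitz function of $(h_1,\xi_1)$.
\item[(d)] For each $t$ and $\eta>0$ there is a $c>0$ such that, for every $n^{-1/2}$-Lipschitz function $F$, the stationary chain satisfies $\mathbb P(|F(D)-\E F(D)|>\eta)\le e^{-cn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix bounds follow from the standard deviation bounds for extreme singular values of Gaussian matrices and a union bound over $S$. (If $q=0$, then $\alpha<1/2$.) If $q>0$, they give $\chi\le\|W\|\le1-c$.

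Let $q=0$, and rotate so that $\beta_*$ lies on the first axis. The rows $\sigma_ix_i$ then consist of a copy of $V$ followed by an independent standard normal vector. Write $|a_-|=\max\{-\langle e,a\rangle:e\ge0,|e|\le1\}$. Gordon's (1988) min--max inequality and the uniform law of large numbers give, w.h.p.,
\[
\min_{|\beta|=1}\frac{|(\sigma\circ X\beta)_-|}{\sqrt n}\ge\min_{u^2+v^2=1,\,v\ge0}\Big\{\big[\tilde\E(uV+vZ)_-^2\big]^{1/2}-v\sqrt\alpha\Big\}-o(1).
\]
The minimum on the right is positive, by $(A3)$ and because $V$ takes both signs. Hence $1-\chi^2\ge c$.

(a) For large $L$, the set $S$ on which $|h_{1,i}|\vee|\xi_{1,i}|>L$ has at most $c_0n$ elements. Off $S$, $D_1(i)\le1-c$. By \eqref{eq:reg}, $\|W_S\|^2\le1-c_0^2$. Therefore $W^TD_1W\preccurlyeq(1-c)I+cW_S^TW_S\preccurlyeq(1-cc_0^2)I$. The bound on $H$ follows from Lemma~\ref{lem:basic}(c).

(b) Iterate \eqref{eq:drift} and use Gaussian concentration. The second bound is \eqref{eq:schur}.

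(c) Truncate each coordinate of $h_1$ and $\xi_1$ to $[-L,L]$ before evaluating $\partial_\mu T$. This affects at most $2R^2n/L^2$ entries.

(d) By (b) and (c), outside an event of probability $e^{-cn}$, $F(D)$ is within $\eta/4$ of a $Cn^{-1/2}$-Lipschitz function of $\theta_1$ and the Gaussian noise. By (a), $\Pi$ conditioned on $\cB$ is $c$-strongly log-concave, so it has Gaussian concentration.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Propriety follows from \eqref{eq:reg}. If $\rho_*\ge4e^{-\sqrt n}$, apply Proposition~\ref{pro:linear} using Lemma~\ref{lem:reg}(a) and (b). Otherwise there is nothing to prove.
\end{proof}

The next lemma provides an observation that is classified with such a wide margin that its latent variable is essentially untruncated.

\begin{lemma}\label{lem:flat}
For each $\eps>0$, w.h.p.\ there is an index $i$, depending only on the data, with $\E[1-D_1(i)]\le\eps$.
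\end{lemma}

\begin{proof}
Let $\bar\beta$ be the posterior mean, and let $\bar\beta^S$ be the posterior mean with the rows in a fixed finite set $S$ removed. By Lemmas~\ref{lem:basic}, \ref{lem:uniform} and~\ref{lem:reg}, w.h.p.\ these posteriors have bounded means and covariance matrices of norm at most $C/n$. Since $\partial_\mu T\to1$ as $\mu\to\infty$, Chebyshev's inequality reduces the problem to showing that $\max_i\sigma_ix_i^T\bar\beta\to\infty$ in probability.

Consider $u=\sigma_ix_i^T\beta$ under the posterior without row $i$. Its mean $a_i=\sigma_ix_i^T\bar\beta^{\{i\}}$ and its variance are bounded in probability. With expectations under that posterior,
\[
\bar\beta-\bar\beta^{\{i\}}=\Cov(\beta,\Phi(u))/\E\Phi(u),
\]
which tends to zero in probability. By induction, so does $\bar\beta-\bar\beta^S$.

By \eqref{eq:chain}, $u$ is the sum of two independent terms, one of them normal with variance at least~$c$. Conditioning on the other term shows that $\Cov(u,\Phi(u))\ge c\,\E\phi(u)$. Hence, for some $c_1\in(0,1)$ and each fixed $i$, w.h.p.,
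\begin{equation}\label{eq:tilt}
\sigma_ix_i^T\bar\beta\ge a_i+c_11\{|a_i|\le1\}.
\end{equation}

We next show that $\bar\beta$ is not small. Since $x_1$ is independent of $\bar\beta^{\{1\}}$, we have $\Pt(|\bar\beta|\le e,\,|a_1|>c_1/2)\le Ce^2+o(1)$ for each $e>0$. On the other hand, exchangeability of the rows and the bound $|X\bar\beta|^2\le Cn|\bar\beta|^2$ give $\Pt(|\bar\beta|\le e,\,|x_1^T\bar\beta|\ge c_1/2)\le Ce^2+o(1)$. By \eqref{eq:tilt}, it follows that $\limsup_n\Pt(|\bar\beta|\le e)\le Ce^2$.

Finally, take $S=\{1,\dots,k\}$ and $L>0$. Given the other rows, the variables $\sigma_ix_i^T\bar\beta^S$, $i\in S$, are independent. If $|\bar\beta^S|\ge e$, each exceeds $L$ with a probability bounded below in terms of $L$, $e$, $\gamma$ and $G$. Each differs from $a_i$ by a term that tends to zero in probability, because $x_i$ is independent of $\bar\beta^{\{i\}}-\bar\beta^S$. Apply \eqref{eq:tilt}, and let $n\to\infty$, then $k\to\infty$, then $e\to0$.
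\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:small}]
The proofs of Lemmas~\ref{lem:reg} and~\ref{lem:uniform} apply with $\alpha=0$. Let $V_1$ be the negative log-density of $\Pi$, and let $\theta_*=\Sigma^{1/2}\beta_*$. The score satisfies $\tilde\E|\nabla V_1(\theta_*)|^2\le p$. Integration by parts gives $\E\langle\nabla V_1(\theta),\theta-\theta_*\rangle=p$. Take $\cB$ as in Lemma~\ref{lem:reg}(b), large enough to contain $\theta_*$. By convexity of $V_1$ and Lemma~\ref{lem:reg}(a),
\[
c\,\E[|\theta-\theta_*|^21_\cB]\le p+|\nabla V_1(\theta_*)|\,\E|\theta-\theta_*|,
\]
which is $o(n)$ in probability.

Let $D_*$ be $D_1$ evaluated at $h=X\beta_*$. By Lemma~\ref{lem:reg}(c), $|D_1-D_*|=o(\sqrt n)$ in probability. Also, w.h.p., $\max_{|S|\le\delta n}\|X_S\|^2\le C(p+n\delta\log(e/\delta))$. Therefore $\|J_1-W^TD_*W\|\to0$ in probability.

The rows of $D_*^{1/2}X$ are independent and sub-Gaussian, and $\tilde\E[D_*(i)\mid x_i]=1-\iota(x_i^T\beta_*)$. So $J_1$ is within $o(1)$, in probability, of the matrix $\tilde\E[(1-\iota(x_1^T\beta_*))x_1x_1^T]$. The norm $\rho_0$ of this matrix is the stated limit.

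Now $\rho_*\ge\|\E J_1\|\to\rho_0$. By H\"older's inequality and stationarity, $\|\E J_t\|\le\E\|J_1\|^t\to\rho_0^t$. Apply Lemma~\ref{lem:uniform} with $t$ large.
\end{proof}

\section{Proof of Proposition~\ref{pro:norm}}\label{app:C}

Write $\hat P=\hat P_t^{B,M}$ and $r=r_t(B,M)$.

\emph{Step 1: programs in finite dimension.} By the singular value decomposition of $X$, we have $A=U\Lambda_nU^T$, where $U$ is Haar orthogonal and independent of the diagonal matrix $\Lambda_n$. Every program has a finite version. In it, variables become vectors in $\R^n$, new normal variables become standard normal vectors, $\lambda$ becomes the vector of sorted eigenvalues of $XX^T/n$, and $\sU$ becomes~$U$. The right singular vectors of $X$ are independent of $U$ and uniformly distributed. Hence the responses and the $M$ chains have the law of the finite version of \eqref{eq:mf}, up to a scalar factor $1+o(1)$ in~$h_*$.

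For any program, the joint empirical law of the coordinates of the vectors on each side converges in probability, weakly and with second moments, to the joint law of the corresponding variables. This follows by the usual induction. Only a step that applies $U$ or $U^T$ needs comment. Given the earlier steps, $U$ is uniform subject to the relations $Ub_j=a_j$ used so far. So the part of a new vector orthogonal to the $b_j$ is mapped to a uniformly oriented vector orthogonal to the $a_j$, which yields \eqref{eq:rule}. If $b^\perp=0$ in the limit, replace $Ub$ by $\sum_jc_ja_j$, at a cost of $o(\sqrt n)$, and do not condition on it.

Consequently $|\hat Px|/|x|\to\|\mathsf Px\|/\|x\|$ for every nonzero program variable $x$, and $\liminf\|\hat P\|\ge r$ in probability. Put $Y=\hat P^T\hat P$. The adjoint of $\mathsf P$ also maps program variables to program variables, so it too has norm at most $r$ on them. Thus, for every program variable $x$ and every $k$,
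\begin{equation}\label{eq:power}
\lim_n|Y^kx|/\sqrt n\le r^{2k}\|x\| .
\end{equation}

\emph{Step 2: decoupling.} Condition on the responses, on $\Lambda_n$, and on everything computed by the $M$ chains. Collect the vectors $a_j$ used so far as the columns of a matrix $E_0$. Each application of $U$ or $U^T$ in \eqref{eq:mf} involves fresh noise, so $E_0^TE_0/n$ has a positive definite limit. Let $Z$ be a new standard normal matrix of the same size, and let $\mathcal E$ be the column span of $(E_0,Z)$.

Choose an orthogonal matrix $O$, depending only on $(E_0,Z)$, that is the identity on $\mathcal E^\perp$ and satisfies
\[
OE_0=Z(Z^TZ)^{-1/2}(E_0^TE_0)^{1/2}.
\]
The right side is a uniformly rotated copy of $E_0$. Hence $OU$ is Haar, and is independent of $\Lambda_n$ and of all the $D_s^{(l)}$. Put $\tilde A=OAO^T$, and define $\tilde P$ and $\tilde Y$ by using $\tilde A$ in place of $A$. If $\mathrm{pr}$ denotes orthogonal projection onto $\mathcal E$, then
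\begin{equation}\label{eq:rank}
|(A-\tilde A)v|\le2|\mathrm{pr}\,v|+2|\mathrm{pr}\,Av|\quad\text{for all }v.
\end{equation}
In particular, $Y-\tilde Y$ has bounded rank.

\emph{Step 3: the decoupled matrix.} We use the following theorem of Fan, Sun and Wang (2021, Section~4). Suppose that the normalized traces and the norms of all polynomials in a family of deterministic matrices converge to those of a family in a $C^*$-probability space with a faithful trace. Then the same is true, almost surely, after a GOE matrix is added to the family.

Given the past, $\mathsf D_s^{(l)}$ has support $[0,1]$. So the joint law of the $\mathsf D_s^{(l)}$ has full support in the unit cube, and the matrices $D_s^{(l)}$ satisfy the hypothesis of the theorem, almost surely along subsequences.

The sorted eigenvalues of two independent copies of $XX^T/n$ are uniformly within $o(1)$ of each other. Hence, up to $o(1)$ in norm, $\tilde A$ is a continuous function of $\tilde X\tilde X^T/n$, where $\tilde X$ is a Gaussian matrix independent of the $D_s^{(l)}$. We may view $\tilde X$ as an off-diagonal block of a GOE matrix, cut out by deterministic projections. The theorem, polynomial approximation and faithfulness then give
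\[
\|\tilde Y\|\to\lim_{k\to\infty}\Big(\lim_n n^{-1}\operatorname{tr}\tilde Y^k\Big)^{1/k}\quad\text{in probability.}
\]
Since $Y-\tilde Y$ has bounded rank, the inner limit equals $\lim_n\langle x,Y^kx\rangle/n$ for a new standard normal vector $x$. By \eqref{eq:power}, $\|\tilde Y\|\le r^2+o(1)$ in probability.

\emph{Step 4: outlying eigenvalues.} Let $v$ be a unit top eigenvector of $Y$, and suppose that $\|Y\|\ge r^2+\eps$. Then w.h.p.\ $\langle v,(Y-\tilde Y)v\rangle\ge\eps/2$. Expand $Y-\tilde Y$ as a telescoping sum and use \eqref{eq:rank}. This gives a word $\omega$ in $A$ and the $D_s^{(l)}$, from a fixed finite list, with $|\mathrm{pr}\,\omega v|\ge c\eps$.

The Gram matrix of $(E_0,Z)/\sqrt n$ has a positive definite limit. So $|\langle x,v\rangle|\ge c\eps\sqrt n$, where $x$ is $\omega^T$ applied to some column of $(E_0,Z)$. This $x$ belongs to a fixed finite list of program vectors, and
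\[
|Y^kx|/\sqrt n\ge c\eps(r^2+\eps)^k .
\]
For large $k$ this is incompatible with \eqref{eq:power}. Hence $\|Y\|<r^2+\eps$ w.h.p. \qed

\section{Proof of Proposition~\ref{pro:compare}}\label{app:D}

Fix $t$. In this section, $C$ and $O(\cdot)$ may depend on $t$, but not on $\eps$, $B$ or $M$.

We use $t\times t$ block matrices with $n\times n$ blocks. Let $\bA$ have $A$ in the blocks $(s+1,s)$ and zeros elsewhere. For a sequence $D'\in[0,1]^{nt}$, put $\bD'=\operatorname{diag}(D_1',\dots,D_t')$ and
\[
\bG'=(I-\bA\bD')^{-1}\bA,\qquad\text{so that}\qquad \bG'_{sj}=AD'_{s-1}A\cdots D'_{j+1}A\quad(j<s).
\]
Unprimed symbols refer to the stationary chain. A scalar $t\times t$ matrix $\bg$ is identified with $\bg\otimes I$. We write $\bG'[S]$ for the matrix obtained by restricting each block to $S\times S$, and $\bG'[i]$ when $S=\{i\}$. All block matrices inverted below are unit triangular, so their inverses are finite sums with norms at most~$C$.

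\subsection{The response on small sets of observations}

\begin{lemma}\label{lem:sparse}
Let $\eps>0$. There are $\delta,\eta>0$ and, w.h.p., numbers $m_0=1$ and $0\le g_k\le m_k\le\rho_*^k$ $(k\ge1)$, depending only on the data, with the following properties. The strictly lower triangular matrix $\bg=(g_{s-j})$ satisfies $(I-\bg)^{-1}=(m_{s-j})_{s\ge j}$. Moreover, w.h.p.,
\begin{equation}\label{eq:sparse}
\big\|\bG'[S]-(I-\bg\bD'[S])^{-1}\bg\big\|\le C\eps\quad\text{whenever }|S|\le\delta n\text{ and }|D'-D|\le\eta\sqrt n .
\end{equation}
Finally, for each $\eta'>0$ and all large $B$, the sequence $(D_{B+1},\dots,D_{B+t})$ of a chain started at $0$ can be coupled with $D$ so that w.h.p.\ their distance is at most $\eta'\sqrt n$.
\end{lemma}

\begin{proof}
\emph{Step 1: removing observations.} Write $N_s=\Sigma^{-1/2}(X^T\omega_s+Q^{1/2}\omega_s')$, with $\omega_s$ and $\omega'_s$ standard normal. Run a stationary chain for $B+t$ steps, and let $D$ consist of its last $t$ matrices.

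For $|S|\le\delta n$, let $\beta^S_s$ be the chain for the data with the rows in $S$ removed. It is started at $0$ and driven by the same $\xi_s$, $\omega_s$ and $\omega_s'$. It is independent of $X_S$. Put $\theta^S_s=\Sigma^{1/2}\beta_s^S$. Comparing the linear equations that define the two updates shows that $\theta^S_{s+1}$ is the full update \eqref{eq:chain} of $\theta_s^S$, plus the error
\[
W_S^T\big(X_S\beta^S_{s+1}-(z_s^S)_S-(\omega_s)_S\big).
\]
Here $z_s^S$ is the latent vector computed from $X\beta_s^S$.

Let $\bar\delta=\sqrt{\delta\log(e/\delta)}$. By independence and a union bound, w.h.p., for all $S$ and all $s\le B+t$,
\[
|X_S\beta_s^S|\le C\bar\delta|\theta_s^S|,\qquad |(\xi_s)_S|+|(\omega_s)_S|\le C\bar\delta\sqrt n .
\]
The error is thus at most $C\bar\delta(\sqrt n+|\theta_s^S|+|\theta_{s+1}^S|)$.

W.h.p.\ the stationary chain stays in the ball of radius $R\sqrt n$. By Lemma~\ref{lem:reg}(a), the full update is w.h.p.\ a $(1-c)$-contraction on the ball of radius $3R\sqrt n$. For small $\delta$, induction on $s$ gives
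\[
|\theta_s^S-\theta_s|\le\big[(1-c/2)^{s-1}R+C\bar\delta\big]\sqrt n .
\]
Let $D^S$ be the diagonal sequence of the reduced chain over its last $t$ steps, set to zero on $S$. By Lemma~\ref{lem:reg}(c), for any $\eta>0$ we can take $\delta$ small and $B$ large so that w.h.p.\ $\max_S|D^S-D|\le\eta\sqrt n$. The case $S=\emptyset$ proves the last assertion of the lemma.

\emph{Step 2: sequences that vanish on $S$.} It suffices to prove \eqref{eq:sparse} for $|S|=\lfloor\delta n\rfloor$. Fix such an $S$, and condition on the noise and on the data outside $S$. Let $\mathcal D_S$ be the family of sequences obtained from $D^S$ by replacing the entries of at most $4\eta^2n/\eps^2$ observations outside $S$ by multiples of $\eps$ in $[0,1]$. Every sequence that vanishes on $S$ and lies within $2\eta\sqrt n$ of $D^S$ is entrywise within $\eps$ of a member of $\mathcal D_S$.

Fix a member $D'$. Under the rotation $X_S\mapsto OX_S$, each block of $\bG'[S]$ is conjugated by $O$, because $D'$ vanishes on $S$. So the mean of each block over $X_S$ is a multiple of the identity.

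When $X_{S^c}^TX_{S^c}+Q\succcurlyeq c_0nI$, we have $\|\Sigma^{-1}X^T\|\le Cn^{-1/2}$ for every $X_S$. Differentiating $A=X\Sigma^{-1}X^T$ then shows that $X_S\mapsto A$ is $Cn^{-1/2}$-Lipschitz. By Gaussian concentration, for fixed unit vectors $u,v\in\R^S$, the probability that $\langle u,\bG'_{sj}v\rangle$ deviates from its mean by $\eps$ is at most $2e^{-c\eps^2n}$.

Take a union bound over $S$, over $\mathcal D_S$, and over $1/4$-nets for $u$ and $v$. The total number of cases is at most $e^{c\eps^2n/2}$ if $\eta$ and $\delta$ are small. We conclude that, w.h.p., for all $S$ and all $D'$ with $|D'-D|\le\eta\sqrt n$, the sequence obtained by setting $D'$ to zero on $S$ has a matrix $\bG^0$ with
\[
\bG^0[S]=\bg_{S,D'}+O(\eps).
\]
Here $\bg_{S,D'}$ is a bounded, strictly lower triangular scalar matrix. The resolvent identity $\bG'[S]=(I-\bG^0[S]\bD'[S])^{-1}\bG^0[S]$ now gives \eqref{eq:sparse}, with $\bg_{S,D'}$ in place of $\bg$.

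\emph{Step 3: a common kernel.} For $i\in S$, Step 2 gives
\[
\bG'[i]=\bg_{S,D'}(I+\bD'[i]\bG'[i])+O(\eps).
\]
So the kernels of two intersecting sets differ by $O(\eps)$. Any two sets both intersect a third, so this holds for all pairs. Averaging over $i$ yields
\[
\bg_{S,D'}=\Gamma(D')+O(\eps),\qquad \Gamma(D'):=\overline{\bG'}\,\big(I+\overline{\bD'\bG'}\big)^{-1},
\]
where the bar denotes the normalized trace of each block. The function $\Gamma$ is $Cn^{-1/2}$-Lipschitz. Taking $\eta\le\eps$ and using Lemma~\ref{lem:reg}(d), we obtain \eqref{eq:sparse} with the kernel $\bg^0=\E\Gamma(D)$.

\emph{Step 4: positivity.} Let $i$ be as in Lemma~\ref{lem:flat}, and put
\[
m_k=(\E P_{k+1})_{ii}/(\E P_1)_{ii}.
\]
By Lemma~\ref{lem:basic}(b), these are the moments of a probability measure on $[0,\rho_*]$. So $m_k\le\rho_*^k$, and $(m_k)$ is log-convex.

Define $(g_k)$ by $1-\sum_{k\ge1}g_kx^k=1/\sum_{k\ge0}m_kx^k$. Kaluza's (1928) theorem states that $g_k\ge0$ whenever $m_0=1$ and $(m_k)$ is positive and log-convex. (If $m_1=0$, then every $g_k$ vanishes.) It follows that $g_k\le m_k$.

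The $(s,j)$ block of $\bD+\bD\bG\bD$ is $D_sA\cdots AD_j$. Take expectations at the index $i$, where $\bD[i]=I+O(\eps)$ in mean, and use Step~3. This gives $(m_{s-j})=(I-\bg^0)^{-1}+O(\eps)$. Hence $\bg=\bg^0+O(\eps)$.
\end{proof}

Since $\bg\ge0$ and $D'\le1$, the $(s,j)$ blocks of $(I-\bg\bD')^{-1}$ and of $(I-\bg\bD')^{-1}\bg$ are diagonal matrices with entries in $[0,m_{s-j}]$. In other words, no observation responds more slowly than the one in Lemma~\ref{lem:flat}. This fact drives the next argument.

\subsection{The comparison}

It suffices to prove the proposition with $C\eps$ in place of $\eps$, for small $\eps$. The value of $C_*$ may change from line to line, but it depends only on $a$ and $\varrho$. Take $\delta$, $\eta$ and $\bg$ from Lemma~\ref{lem:sparse}, and let $\mathcal R$ be the event \eqref{eq:sparse}. We work with data for which $\mathcal R$ has conditional probability $1-o(1)$.

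We will choose constants $L$, $\delta'$, $L'$ and $\eta'\le\eta$, in this order, and then take $B$ and $M$ large. Call $D'$ \emph{close} if $|D'-D|\le\eta'\sqrt n$. By Lemma~\ref{lem:sparse}, each simulated sequence in $\hat P_t^{B,M}$ is w.h.p.\ close to its own independent copy of $D$. Let $D^\circ$ be $D$ in case (i), and a simulated sequence in case (ii). In both cases, w.h.p.,
\begin{equation}\label{eq:ref}
\|\E D^\circ_sA\cdots AD_j^\circ\|\le a\varrho^{s-j},\qquad m_{s-j}\le2a\varrho^{s-j}\qquad(1\le j\le s\le t).
\end{equation}
In case (i) this follows from Lemmas~\ref{lem:basic}(b) and~\ref{lem:sparse}. In case (ii), the first bound follows from Jensen's inequality and Proposition~\ref{pro:norm}. For the second, recall that the $\mathsf D_s^{(l)}$ have full joint support. So w.h.p.\ there is an index $i$ at which all the simulated entries exceed $1-\eps$. Applying \eqref{eq:sparse} with $S=\{i\}$ to each copy gives $m_k\le\|\hat P_{k+1}^{B,M}\|+C\eps$ for $k<t$, and we may assume that $C\eps\le\varrho^t$.

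Fix unit vectors $u$ and $\bar u$, which may depend on the data. Write $|v|_{\delta'}=\max_{|S|\le\delta'n}|v_S|$. Let $\mathrm{cl}_L$ truncate each coordinate of a vector to $[-L/\sqrt n,L/\sqrt n]$.

\emph{Step 1: cavity fields.} For a sequence $D'$, define
\[
u_1=u,\qquad u_{s+1}=AD'_su_s,\qquad f_s=u_s-\sum_{j<s}g_{s-j}D_j'u_j .
\]
Let $f_s^\circ$ correspond to $D^\circ$. By \eqref{eq:ref}, $|\E f_s^\circ|\le C_*t\varrho^s$. We show that the part of $f_s$ on any small set obeys the same bound, except with exponentially small probability.

We have $f_1=u$, and $f_s=\bF_{s1}D_1'u$ for $s\ge2$, where
\[
\bF=(\bA-\bg)(I-\bD'\bA)^{-1}=(I-\bg\bD')\bG'-\bg .
\]
On $\mathcal R$, if $D'$ is close, then $\|\bF[S]\|\le C\eps$ for all $|S|\le\delta n$. Let $b$ be a unit vector supported on at most $\delta'n$ coordinates, where $\delta'\le\delta/2$. The vectors $v_j=\bF_{sj}^Tb$ satisfy
\[
v_{s-1}=Ab-g_1b,\qquad v_j=AD'_{j+1}v_{j+1}-g_{s-j}b .
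\]
They have norm at most $C$, and $|v_j|_{\delta/2}\le C\eps$. Choose $L$ so large that each $v_j$ has at most $\delta n/2$ coordinates exceeding $L/\sqrt n$ in absolute value. Then $|v_j-\mathrm{cl}_Lv_j|\le C\eps$.

Define $\tilde v_j$ by the same recursion, applying $\mathrm{cl}_L$ after each step, and put $\Psi_b(D')=\langle\tilde v_1,D_1'u\rangle$. On $\mathcal R$, for close $D'$,
\[
|\langle b,f_s\rangle-\Psi_b(D')|\le C\eps .
\]
The function $\Psi_b$ is bounded by $C$, is $C$-Lipschitz in $b$, and, because of the truncation, is $CLn^{-1/2}$-Lipschitz in $D'$. If $\eta'\le\eps/L$, comparison with $D^\circ$ gives $|\E\Psi_b(D)|\le|\E f_s^\circ|+C\eps$.

By Lemma~\ref{lem:reg}(d), $\Psi_b(D)$ is within $\eps$ of its mean except with probability $e^{-c_2n}$, where $c_2$ does not depend on $\delta'$. Choose $\delta'\le\eta^2/t$ so small that the vectors $b$ have an $\eps$-net of size at most $e^{c_2n/2}$. Then, for the stationary sequence, on $\mathcal R$ and outside an event of probability $e^{-cn}$,
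\[
|f_s|_{\delta'}\le C_*t\varrho^s+C\eps\qquad(s\le t).
\]

Now invert the definition of the $f_s$, using the observation that follows Lemma~\ref{lem:sparse}. Apply the same argument, with time reversed, to $\bar u_t=\bar u$ and $\bar u_s=AD_{s+1}\bar u_{s+1}$. We obtain
\begin{equation}\label{eq:fb}
|u_s|_{\delta'}\le C_*t^2\varrho^s+C\eps,\qquad |\bar u_s|_{\delta'}\le C_*t^2\varrho^{t-s}+C\eps .
\end{equation}

\emph{Step 2: changing a few observations.} Suppose that $\mathcal R$ and \eqref{eq:fb} hold. Let $D'=D+\Delta\in[0,1]^{nt}$, with $\Delta$ supported on a set $S$ of at most $\delta'n$ observations. Then $|\Delta|\le\eta\sqrt n$. With $P_t'=D_t'A\cdots AD_1'$, the resolvent identity gives
\[
\langle\bar u,(P_t'-P_t)u\rangle=\sum_s\langle\bar u_s,\Delta_su_s\rangle+\sum_{j<s}\langle\bar u_s,\Delta_s\bG'_{sj}\Delta_ju_j\rangle .
\]
By \eqref{eq:sparse}, the restriction of $\bG'_{sj}$ to $S$ has norm at most $m_{s-j}+C\eps$. Together with \eqref{eq:ref} and \eqref{eq:fb}, this yields
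\begin{equation}\label{eq:pert}
|\langle\bar u,(P_t'-P_t)u\rangle|\le C_*t^6\varrho^t+C\eps .
\end{equation}
If $\eta'\le\eps\sqrt{\delta'}$, a close sequence differs from $D$ by at most $\eps$ in each entry outside a set of at most $\delta'n$ observations. So \eqref{eq:pert} also holds for every close $D'$.

\emph{Step 3: concentration of the bilinear form.} Put $\tilde u_1=\mathrm{cl}_{L'}u$ and $\tilde u_{s+1}=\mathrm{cl}_{L'}(AD_s\tilde u_s)$, and let $\Psi(D)=\langle\bar u,D_t\tilde u_t\rangle$. Truncating amounts to reducing the entries of $D$ for at most $tn/L'^2$ observations. Choose $L'$ with $t/L'^2\le\delta'$. By \eqref{eq:pert}, $\Psi(D)$ is then within $C_*t^6\varrho^t+C\eps$ of $\langle\bar u,P_t'u\rangle$, for every close $D'$.

Take $D'=D^\circ$, take expectations, and use \eqref{eq:ref}. This gives $|\E\Psi(D)|\le C_*t^6\varrho^t+C\eps$. Since $\Psi$ is $CL'n^{-1/2}$-Lipschitz, Lemma~\ref{lem:reg}(d) applies to it.

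We have shown the following. There is a $c_3>0$ such that, for each pair $(u,\bar u)$, on $\mathcal R$ and outside an exceptional event of probability $e^{-c_3n}$,
\begin{equation}\label{eq:final}
|\langle\bar u,P_t'u\rangle|\le C_*t^6\varrho^t+C\eps\quad\text{for every close }D'.
\end{equation}
Taking $D'=D$, and then expectations, proves (ii).

\emph{Step 4: averaging.} Let $u$ and $\bar u$ range over a $1/4$-net of the unit sphere, so that there are at most $81^n$ pairs. Given the data, the $M$ copies are independent. The probability that, for some pair, more than $\eps M$ copies fall in the exceptional event is at most $81^n2^Me^{-c_3\eps Mn}$. This tends to zero if $M>5/(c_3\eps)$.

W.h.p., every copy satisfies $\mathcal R$ and has a close simulated sequence. The exceptional copies contribute at most $\eps$ to $\langle\bar u,\hat P_t^{B,M}u\rangle$, and the others satisfy \eqref{eq:final}. The norm of $\hat P_t^{B,M}$ is at most twice the maximum of its bilinear form over the net. This proves (i). \qed

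\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Albert, J.~H. and Chib, S. (1993). Bayesian analysis of binary and polychotomous response data. \emph{J. Amer. Statist. Assoc.} 88.

Ascolani, F. and Zanella, G. (2026). Mixing times of data-augmentation Gibbs samplers for high-dimensional probit regression. \emph{J. Mach. Learn. Res.} 27.

Bolthausen, E. (2014). An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325.

Cand\`es, E.~J. and Sur, P. (2020). The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. \emph{Ann. Statist.} 48.

Celentano, M., Cheng, C. and Montanari, A. (2021). The high-dimensional asymptotics of first order methods with random data. arXiv:2112.07572.

Chak, M., Rico, Z.~F. and Zanella, G. (2026). Strong log-concavity in probit regression. arXiv:2605.31218.

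Chakraborty, S. and Khare, K. (2017). Convergence properties of Gibbs samplers for Bayesian probit regression with proper priors. \emph{Electron. J. Stat.} 11.

Fan, Z., Ko, J., Loureiro, B., Lu, Y.~M. and Shen, Y. (2025). Dynamical mean-field analysis of adaptive Langevin diffusions. arXiv:2504.15556 and arXiv:2504.15558.

Fan, Z., Sun, Y. and Wang, Z. (2021). Principal components in linear mixed models with general bulk. \emph{Ann. Statist.} 49.

Gordon, Y. (1988). On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. \emph{Lecture Notes in Math.} 1317.

Haagerup, U. and Thorbj{\o}rnsen, S. (2005). A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. \emph{Ann. of Math.} 162.

Johndrow, J.~E., Smith, A., Pillai, N. and Dunson, D.~B. (2019). MCMC for imbalanced categorical data. \emph{J. Amer. Statist. Assoc.} 114.

Kaluza, T. (1928). \"Uber die Koeffizienten reziproker Potenzreihen. \emph{Math. Z.} 28.

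Klartag, B. (2009). A Berry--Esseen type inequality for convex bodies with an unconditional basis. \emph{Probab. Theory Related Fields} 145.

Klartag, B. and Putterman, E. (2023). Spectral monotonicity under Gaussian convolution. \emph{Ann. Fac. Sci. Toulouse Math.} 32. arXiv:2107.09496.

Lee, H. and Zhang, K. (2024). Fast mixing of data augmentation algorithms: Bayesian probit, logit, and lasso regression. arXiv:2412.07999.

Qin, Q. and Hobert, J.~P. (2019). Convergence complexity analysis of Albert and Chib's algorithm for Bayesian probit regression. \emph{Ann. Statist.} 47.

Qin, Q. and Hobert, J.~P. (2022). Wasserstein-based methods for convergence complexity analysis of MCMC with applications. \emph{Ann. Appl. Probab.} 32.

Rajaratnam, B. and Sparks, D. (2015). MCMC-based inference in the era of big data: a fundamental analysis of the convergence complexity of high-dimensional chains. arXiv:1508.00947.

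Rangan, S., Schniter, P. and Fletcher, A.~K. (2019). Vector approximate message passing. \emph{IEEE Trans. Inform. Theory} 65.

Roberts, G.~O. and Rosenthal, J.~S. (1997). Geometric ergodicity and hybrid Markov chains. \emph{Electron. Commun. Probab.} 2.

Roy, V. and Hobert, J.~P. (2007). Convergence rates and asymptotic standard errors for Markov chain Monte Carlo algorithms for Bayesian probit regression. \emph{J. R. Stat. Soc. Ser. B} 69.

Sahu, S.~K. and Roberts, G.~O. (1999). On convergence of the EM algorithm and the Gibbs sampler. \emph{Stat. Comput.} 9.

Tang, W. and Ye, Y. (2020). The existence of maximum likelihood estimate in high-dimensional binary response generalized linear models. \emph{Electron. J. Stat.} 14.

Thouless, D.~J., Anderson, P.~W. and Palmer, R.~G. (1977). Solution of `Solvable model of a spin glass'. \emph{Philos. Mag.} 35.

Yang, G. (2020). Tensor programs III: neural matrix laws. arXiv:2009.10685.
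}

\end{document}
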